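\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\begin{document}
\title{Fractional power law for the escape of low energy wave packets from a parabolic potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The escape of slightly deformed oscillator states (coherent, squeezed, even/odd, thermal, etc.) from the well $V(x)=(m\omega^2/2)(x^2-\delta x^\nu)$, with integer $\nu>2$, is studied in the limit of a high barrier. It is proved that these packets do not decay at a constant rate. Their exponentially small overlaps with the highly excited levels control the escape. At exponentially long times shorter than the ground state lifetime $1/\gamma_0$, the escape probability is $(\gamma_0t)^{\kappa+o(1)}$, where $\kappa<1$ does not depend on the packet. This is exponentially larger than the accepted value. The exponent $\kappa$ is found explicitly, and it tends to $1-2/\nu$ at late times. The cubic and quartic wells are solved on all exponential time scales below $1/\gamma_0$. In the quartic well $\kappa=1/2$ throughout. In the cubic well the preexponential factor and its dependence on the packet are also obtained.
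\end{abstract}

\section{Introduction}

The decay of a packet prepared in a deep well is commonly described by the weighted sum of partial rates
\begin{equation}\gamma=\sum_n\rho_n\gamma_n.\label{sum}\end{equation}
Dodonov, Klimov and Man'ko \cite{DKM} obtained the Poisson law $\gamma_n=\gamma_0\chi^n/n!$ for the low levels of the potential $(m\omega^2/2)(x^2-\delta x^\nu)$ (cf.\ \cite{BW}). Here $\chi$ is proportional to the barrier height $Q$ in units of $\hbar\omega$. Taking for $\rho_n$ the populations of the \emph{harmonic} oscillator levels, they found closed formulas such as $\gamma=\gamma_0I_0(2|\alpha|\sqrt\chi)$ for a coherent state.

Recently the time-resolved current was expressed through the coefficients of the packet in the resonant states \cite{LSS,JKN}, and the nonexponential decay of a thermal mixture of these states was studied \cite{SV}. For a coherent packet the coefficients were taken in \cite{JKN} to be Poissonian, and at small amplitudes the state was identified approximately with a Gaussian. It was then noticed in \cite{JKMN} that a sudden displacement of the true ground state excites anharmonic admixtures, which change the exponent at first order in the amplitude. In all these formulas the rate returns to $\gamma_0$ when the excitation is switched off.

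The aim of this article is to find the decay law of the oscillator packets themselves. It turns out to be different even for the undeformed Gaussian. Roughly speaking, the term $x^\nu$ gives the level $n=\nu k$ a population of order $Q^{-(\nu-2)k}$, while its rate gains the factor $Q^{\nu k}$. So the terms of (\ref{sum}) grow, and the levels with $n\sim Q$ must be included.

We measure lengths in units of $\delta^{-1/(\nu-2)}$ and times in units of $1/\omega$. Then
\[ih\,\partial_t\psi=H\psi,\qquad H=-\frac{h^2}2\partial_x^2+V(x),\qquad V(x)=\frac12(x^2-x^\nu),\]
where $h=V_0/Q\to0$ and $V_0=V(x_*)$ is the top of the barrier, $x_*=(2/\nu)^{1/(\nu-2)}$. The exponent $\nu\ge3$ is an integer. As in \cite{DKM}, there is a single barrier. We put $V=V(L)$ to the right of a fixed point $L>1$. For even $\nu$ we continue the potential to $x<-x_*$ by any continuous wall with $V\ge V_0$ that grows at least as $|x|^3$. The escape probability is
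\[P(t)=\int_L^\infty|\psi(x,t)|^2dx.\]
The initial state is normalized and has the form
\begin{equation}
\psi=f(x)\,(\pi h)^{-1/4}e^{-x^2/2h},\qquad |f(x)|\le\exp\big[\eta h^{-1/2}(1+|x|^2)\big],\label{class}
\end{equation}
where $f$ is an entire function, which may depend on $h$, and $\eta\to0$ as $h\to0$. This covers the pure states considered in \cite{DKM}, which have a displacement $\alpha\to0$, a squeezing $v=o(h^{1/2})$ and a fixed number of added quanta.

For $0<E<V_0$ let $c<a<b$ be the turning points of the well and the barrier, and put $q=\sqrt{x^2-x^\nu-2E}$. We need the period $T=2\int_c^adx/|q|$ and the integrals
\[S=\int_a^bq\,dx,\quad \tau_b=-S'=\int_a^b\frac{dx}q,\quad S_*=\int_a^{x_*}q\,dx,\quad\tau_*=-S_*'=\int_a^{x_*}\frac{dx}q.\]
Define
\begin{equation}J(E)=\min_{x^\nu=-2E,\ \Im x\ge0}\ \Re\Big[\frac{x^2}2-\int_c^xq\,dx'\Big],\label{J}\end{equation}
with $\Im q>0$ above the well. Let ${\cal E}_3$ and ${\cal E}_4$ be the barrier heights $V_0$ of the cubic and quartic wells. For $\nu\ge5$ let ${\cal E}_\nu$ be a sufficiently small positive constant. The main result is the following.

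\emph{For every packet (\ref{class}) and every $0<E<{\cal E}_\nu$,}
\begin{equation}\lim_{h\to0}h\ln P(t)=-2J(E)\qquad\mbox{\emph{at}}\quad t=e^{2S(E)/h}.\label{main}\end{equation}
Since $\gamma_0=e^{-[2S(0)+o(1)]/h}$ \cite{DKM,HS}, this means that
\begin{equation}P(t)=(\gamma_0t)^{\kappa+o(1)},\qquad\kappa=\frac{J(E)}{S(0)-S(E)}.\label{power}\end{equation}
We show that $\kappa<1$, that $\kappa\to1-2/\nu$ as $E\to0$, that $\kappa=1/2$ identically for $\nu=4$, and that $\kappa<1/3$ for $\nu=3$. The formulas of \cite{DKM} give $\kappa=1$.

The proof has two parts: i) a version of (\ref{sum}) with an error bound valid at all times, ii) the calculation of the true populations. The first part extends to superpositions the method of truncated Gamow functions of Skibsted \cite{Sk}. The second uses Landau's idea of computing an exponentially small matrix element in the complex plane \cite{LL}. A relation between the amplitudes $\langle n|x|0\rangle$ and tunneling exponents was noted in \cite{LSY}. The dominance of the energy tail of a packet is known rigorously for scattering by a barrier \cite{GHJ}. Below, $C$ denotes constants independent of $h$, $n$ and $t$.

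\section{Partial decay rates and the escape probability}

Fix a cutoff $\bar E<V_0$. Let $\psi_n$ and $E_n$ be the real normalized eigenfunctions and the eigenvalues of $H$ on $(-\infty,x_*)$ with the Dirichlet condition. We put $\psi_n=0$ for $x>x_*$. We use the following standard facts \cite{Olver,HR}. The levels below $\bar E$ are spaced by at least $h/C$. If $E_n$ stays in a compact part of $(0,V_0)$, then $E_{n+1}-E_n\sim2\pi h/T$, and inside the well
\begin{equation}\psi_n=\frac2{\sqrt{T|q|}}\Big[\cos\Big(\frac1h\int_c^x|q|\,dx'-\frac\pi4\Big)+O(h)\Big],\label{wkb}\end{equation}
with the corresponding formula for $h\psi_n'$.

Each level $E_n\le\bar E$ gives rise to a Gamow state (see \cite{HS} for the general theory). We recall the argument, because uniformity down to the bottom of the well is needed. Let $z=V(L)+k^2/2$ range over a disc $|z-E_n|\le h/C$ whose distance from the other levels is at least $h/C$. Consider the solution of $Hu=zu$ that equals $e^{ik(x-L)/h}$ for $x\ge L$. By the Airy connection formula at the simple turning point $b$, under the barrier it is the quasiclassical solution growing to the left. Thus $hu'/u=-q+O(h)$ at $x_*$.

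For the solution decaying at $-\infty$ the same ratio is meromorphic in the disc, with one simple pole at $E_n$. On the boundary circle it equals $+q+O(h)$. To see this, take the quasiclassical solution decreasing to the left from $x_*$ and cut it off inside the barrier. The resulting error is exponentially small, and it is removed by the Dirichlet resolvent, whose norm is $O(1/h)$. By the argument principle, the two ratios coincide at exactly one point $z_n=V(L)+k_n^2/2$.

Let $\phi_n$ be the corresponding solution, restricted to $x\le L$ and normalized. Put $B_n=\phi_n(L)$ and $\gamma_n=-2\Im z_n/h$. The quasiclassical form of the outgoing solution gives
\[|\phi_n(x)|\le\exp\Big[-\frac1h\Big(\int_a^{\min(x,b)}q\,dx'-o(1)\Big)\Big],\qquad a\le x\le L.\]
Cutting $\phi_n$ off just to the left of $x_*$ therefore produces an approximate Dirichlet eigenfunction. The level spacing shows that $z_n-E_n$ is exponentially small and that, after a choice of phase,
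\begin{equation}\|\phi_n-\psi_n\|\le e^{-[S_*(E_n)-o(1)]/h},\qquad\gamma_n=|B_n|^2\Re k_n\le e^{-[2S(E_n)-o(1)]/h}.\label{gamow}\end{equation}
The equality here is the continuity equation. In a compact part of $(0,V_0)$, continuing (\ref{wkb}) through $a$ and $b$ gives the usual formula
\begin{equation}\gamma_n=(1+o(1))\,T^{-1}e^{-2S(E_n)/h}.\label{rate}\end{equation}

Now we compute the evolution of $\phi_n$. For $k>0$ and $E=V(L)+k^2/2$, let $e_k$ be the solution that decays at $-\infty$ and equals $e^{ik(x-L)/h}+\sigma(k)e^{-ik(x-L)/h}$ for $x\ge L$. Here $|\sigma|=1$. There are no bound states, since $V\ge V(L)$. Hence the transform $({\cal U}\phi)(k)=(2\pi h)^{-1/2}\int\bar e_k\phi\,dx$ is unitary and diagonalizes $H$. Green's identity gives exactly
\[{\cal U}\phi_n=iB_n\sqrt{\frac h{2\pi}}\Big[\frac1{k-k_n}-\frac{\bar\sigma}{k+k_n}\Big].\]
Take a fixed $\Theta\in C_0^\infty(0,\infty)$ equal to $1$ near the momenta with $0\le E\le V_0$. Up to an error $O(|B_n|)$ in norm, the transform of $(e^{-iHt/h}-e^{-iz_nt/h})\phi_n$ is
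\begin{equation}d_n(k)=\frac{B_n\Theta(k)(k+k_n)}{2\sqrt{2\pi h}}\int_0^te^{-i[Et'+z_n(t-t')]/h}dt'.\label{dn}\end{equation}
Consider the free wave $W_n(x)=(2\pi h)^{-1/2}\int d_n(k)e^{ik(x-L)/h}dk$. For $x<L$ the phase $k(x-L)-Et'$ has no stationary point. Two integrations by parts in $k$ give
\[|W_n(x)|\le\frac{C|B_n|}h\int_0^\infty\Big(1+\frac{L-x+t'}h\Big)^{-2}dt'\le\frac{C|B_n|}{1+(L-x)/h}.\]
So the part of $W_n$ in $x<L$ has norm $O(|B_n|)$. For a function $W$ supported in $x>L$ we have ${\cal U}W=\hat W(k)+\bar\sigma\hat W(-k)$, where $\hat W$ is the Fourier transform with origin at $L$. Consequently, the part of $W_n$ in $x>L$ has the transform $d_n+O(|B_n|)$. It follows that the part of $e^{-iHt/h}\phi_n$ in $x>L$ is $W_n+O(|B_n|)$, uniformly in $t\ge0$.

To find the scalar products of these waves, pass from $k$ to $E$. Replace $\Theta(k)(k+k_n)/(2\sqrt k)$ by the constant $\sqrt{\Re k_n}$ on the whole $E$ axis. The integral in (\ref{dn}) is at most $2h/|E-z_n|$, so this again costs $O(|B_n|)$ in norm. By Plancherel's formula the scalar products become
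\[\bar B_mB_n\sqrt{\Re k_m\Re k_n}\int_0^te^{i(\bar z_m-z_n)t'/h}dt'.\]
This equals $1-e^{-\gamma_nt}$ for $m=n$, and it is at most $C\sqrt{\gamma_m\gamma_n}$ otherwise. We have proved that \emph{for any initial state $\psi$, any numbers $c_n$ and all $t\ge0$,}
\begin{equation}
\bigg|\sqrt{P(t)}-\Big[\sum|c_n|^2(1-e^{-\gamma_nt})\Big]^{1/2}\bigg|\le\Big\|\psi-\sum c_n\phi_n\Big\|+C\sum|c_n|\sqrt{\gamma_n},\label{law}
\end{equation}
where the sums run over $E_n\le\bar E$.

This justifies (\ref{sum}) for a packet built from the states $\phi_n$ with prescribed coefficients, at times when $t\gg1$ and the contributing levels are not yet depleted. The Bessel function formulas of \cite{DKM} describe such packets. For the states (\ref{class}) the coefficients have yet to be calculated.

\section{Saddle points of the overlap integral}

Put $r=r(E)=(2E)^{1/\nu}$, and let $D$ be the open upper half-disc of radius $r({\cal E}_\nu)$. First we check that $q^2\notin[0,\infty)$ in $D$ for \emph{all} $E>0$.

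For $\nu=3,4$ this is true in the half-strip $x=X+iY$, $|X|<x_*$, $Y>0$, which contains $D$. Indeed, $x^2-x^3$ is real there only when $Y^2=3X^2-2X$ with $X<0$, and then it equals $2X(2X-1)^2<0$. Similarly, $x^2-x^4$ is real only at $X=0$, where it is negative. For $\nu\ge5$ it is true in a half-disc of small radius $R$, which the map $x\mapsto x\sqrt{1-x^{\nu-2}}$ sends into the upper half-plane. In this case we take $r({\cal E}_\nu)\ll R$.

Thus we may choose $\Im q>0$ in these regions. Define
\[\xi(x,E)=\int_c^xq\,dx',\qquad\tau(x,E)=\int_c^x\frac{dx'}q=-\partial_E\xi,\qquad\Phi=\xi-\frac{x^2}2.\]
The real parts do not change if the lower limit is replaced by $0$, and this defines them for $E\ge V_0$ too. On the diameter of $D$ we have $\Re\xi\ge0$ and $\Re\tau\ge0$. Going vertically upwards, $\Re\xi$ decreases and $\Re\tau$ increases. Hence $\Re\tau>0$ in $D$, and
\begin{equation}\Re\Phi(x,E)\ \mbox{does not increase with }E.\label{mono}\end{equation}

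Now let $0<E<{\cal E}_\nu$. The saddle points of $\Phi$ satisfy $q=x$. They are $x_j=re^{i\theta_j}$ with $\theta_j=(2j-1)\pi/\nu$. On the arc $x=re^{i\theta}$, $0<\theta\le\pi$, we have
\[q=x\sqrt{1-w},\qquad w=2r^{\nu-2}\cos(\nu\theta/2)\,e^{i(\nu/2-2)\theta},\]
with the principal root. Indeed, $w$ avoids $[1,\infty)$ in each of our cases, and $q<0$ at $\theta=\pi$. Therefore
\begin{equation}\partial_\theta\Phi=-\frac{ir^\nu(1+e^{i\nu\theta})}{1+\sqrt{1-w}},\qquad\partial_\theta\tau=\frac i{\sqrt{1-w}}.\label{arc}\end{equation}
At every saddle $\partial_\theta^2\Phi=-\nu E$, so the circle is tangent to the direction of steepest descent. Writing $\varphi=\arg(1+\sqrt{1-w})$, we see that $\partial_\theta\Re\Phi$ has the sign of
\begin{equation}\cos(\nu\theta/2)\,\sin(\nu\theta/2-\varphi).\label{sign}\end{equation}
Put $\tau_j=\tau(x_j,E)$. Since $x_j$ is stationary, $-\Re\Phi(x_j,E)=\int_0^E\Re\tau_j\,dE'$.

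We need two properties.
\begin{itemize}
\item[(A)] On the closed semicircle, $\Re\Phi$ attains its maximum only at saddle points. Thus the maximum is $-J(E)$. Comparison with $\theta=0$ then gives $J<r^2/2$.
\item[(B)] $0<J'<\tau_*<\tau_b$, apart from possible isolated corners of $J$.
\end{itemize}

\emph{Small energies, any $\nu$.} By (\ref{arc}), the function $r^{-\nu}\Re\Phi$ is $C^2$-close to ${\rm const}-\cos(\nu\theta)/2\nu$. Its maxima $\theta_j$ are nondegenerate and remain exactly stationary, which gives (A). Next, $\Re\tau_j=\int_a^rdx/q+o(1)$, so that
\begin{equation}\Re\tau_j=\Big(\frac12-\frac1\nu\Big)\ln\frac1E+O(1),\qquad\tau_*,\ \tau_b=\frac12\ln\frac1E+O(1).\label{small}\end{equation}
This gives (B), and also $J'/\tau_b\to1-2/\nu$. It settles the case $\nu\ge5$.

\emph{The quartic well.} Here $w=2r^2\cos2\theta<1$ is real, and $\varphi=0$. So (\ref{sign}) has the sign of $\sin4\theta$, which gives (A). By (\ref{arc}), $\Re\tau$ is constant on the circle. The inversion $x\mapsto r^2/x$ exchanges $a$ and $b$ and preserves $|dx|/q$. Hence $J'=\int_a^rdx/q=\tau_b/2$. This is less than $\tau_*$, because $r<x_*$. We obtain the exact relation
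\begin{equation}J(E)=\tfrac12\big[S(0)-S(E)\big],\qquad\nu=4.\label{J4}\end{equation}

\emph{The cubic well.} The saddles on the semicircle are $x_1=re^{i\pi/3}$ and $x_2=-r$, with $r<4^{1/3}/3$. For $\pi/3<\theta<\pi$ we have $\Re w<0$ and $|\partial_\theta w|\le3r$, so $|\partial_\theta\varphi|\le3r/4<3/2$. Thus $3\theta/2-\varphi$ increases from $\pi/2$ to $3\pi/2$, and the only stationary point of $\Re\Phi$ on this arc is a minimum.

For $0<\theta<\pi/3$, a stationary point requires $1+\sqrt{1-w}=\lambda e^{3i\theta/2}$ with $\lambda>0$. Then $\lambda^2e^{3i\theta}-2\lambda e^{3i\theta/2}=-w$. Multiply this equation by $e^{i\theta/2}$ and by $e^{-3i\theta/2}$, and take the imaginary parts. We get $\lambda\sin(7\theta/2)=2\sin2\theta$, so $\theta<2\pi/7$, and
\[r=\frac{2\sin2\theta\,\tan(3\theta/2)}{\sin^2(7\theta/2)}.\]
The right-hand side increases on $(0,2\pi/7)$, because $y\cot y$ decreases on $(0,\pi)$. So there is at most one stationary point. It cannot be a maximum, since $\Re\Phi$ increases just to the left of $\pi/3$. The endpoint $\theta=0$ lies lower than $\theta=\pi$, because $V(-x)>V(x)$ for $x>0$ and $-r<c$. This proves (A).

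Further, $\Im w>0$ for $\pi/3<\theta<\pi$, so (\ref{arc}) gives $\tau_2<\Re\tau_1$. Hence the real saddle alone dominates:
\begin{equation}J(E)=\frac{r^2}2-\int_{-r}^c|q|\,dx,\qquad\nu=3.\label{J3}\end{equation}
On the elliptic curve $q^2=x^2-x^3-2E$, the function $q-x$ has simple zeros at $x_1,\bar x_1,x_2$ and a triple pole at infinity. The periods of $dx/q$ are $2\tau_b$ and $iT$, and infinity corresponds to a half-period. By Abel's theorem, $\tau_2+2\Re\tau_1$ is an integer multiple of $\tau_b$. By continuity and (\ref{small}) the integer is $1$. Consequently,
\begin{equation}J'=\tau_2<\tau_b/3.\label{third}\end{equation}
Finally, $2(V_0-V)=\zeta^2$ with $\zeta=(x-\frac23)\sqrt{x+\frac13}$. This function is increasing and convex for $x>0$, so $dx/d\zeta$ is larger on the inner side of the barrier. Thus $\tau_*>\tau_b/2$, and (B) follows.

One more consequence of (\ref{arc}) is needed. The quantity $\Im\tau$ increases strictly with $\theta$, from a value at least $-T/2$ to $0$. Hence
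\begin{equation}\mbox{the numbers }e^{-2\pi\tau_j/T},\quad j=1,\dots,\nu,\quad\mbox{are distinct}.\label{nodes}\end{equation}
Here the values at the saddles of the lower half-plane are defined by complex conjugation.

\section{Populations of the highly excited levels}

Fix $\bar E<{\cal E}_\nu$ and put $\bar r=r(\bar E)$. Let $c_n=\int\psi_n\psi\,dx$ and $\rho_n=|c_n|^2$.

We use the Liouville--Green theorem in the complex domain (\cite{Olver}, Ch.~6, Theorem 11.1). It provides a solution of the equation $h^2y''=q^2y$ with
\begin{equation}y=q^{-1/2}e^{\xi/h}(1+O(h)),\qquad hy'=q^{1/2}e^{\xi/h}(1+O(h))\label{LG}\end{equation}
at all points reached from a base point by paths that avoid the turning points and along which $\Re\xi$ does not decrease. The errors are bounded by $Ch\int|q^{-1/2}(q^{-1/2})''\,dx|$.

Take the base point $iR$, with $R$ large for $\nu=3,4$ and $R$ as above otherwise. Descend at the angle $\pi/8$ to the vertical until the required abscissa is reached, and then descend vertically. On the first piece $\pi/8<\arg q<7\pi/8$, and on the second $\Im q>0$, so these paths are admissible. For any fixed $\epsilon>0$, formula (\ref{LG}) thus holds uniformly in $E\ge\epsilon$ on the closed half-disc of radius $\bar r$, away from the real turning points. Near those points, Gronwall's inequality on a short vertical segment gives $|y|\le e^{[\Re\xi+o(1)]/h}$.

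For $E=E_n\ge\epsilon$ we can write $\psi_n(x)=N_ny(x)+\overline{N_ny(\bar x)}$ on $[-\bar r,\bar r]$. Normalization on a fixed interval around $0$ gives $|N_n|\le CE_n^{1/4}$. For $E_n\le\bar E$, comparison with (\ref{wkb}) gives $N_n=T^{-1/2}(1+o(1))$. Let $\Gamma$ be the upper semicircle from $-\varrho$ to $\varrho$, where $\varrho\le\bar r$. By Cauchy's theorem,
\begin{equation}\int_{-\varrho}^\varrho\psi_n\psi\,dx=\int_\Gamma N_ny(x)\psi(x)\,dx+\int_{\bar\Gamma}\overline{N_ny(\bar x)}\,\psi(x)\,dx.\label{contour}\end{equation}
The part of $\psi$ in $|x|>\varrho$ has norm at most $e^{-[\varrho^2/2-o(1)]/h}$. For $\varrho=r(E)$ this is exponentially smaller than $e^{-J(E)/h}$, by (A).

\emph{Upper bounds.} Take $\varrho=r(E_n)$. Property (A) gives
\begin{equation}|c_n|\le e^{-[J(E_n)-o(1)]/h},\qquad E_n\le\bar E.\label{upper}\end{equation}
The levels below $\epsilon$ are included because $|c_n|\le1$ and $J(\epsilon)\to0$ as $\epsilon\to0$.

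For all $E_n>\bar E$, including the levels above the barrier, take $\varrho=\bar r$. By (\ref{mono}) the integral (\ref{contour}) is at most $e^{-[J(\bar E)-o(1)]/h}$. For $E_n$ above a large constant we have $\Im q\ge\sqrt{E_n}$, and therefore $\Re\Phi\le-\bar r^2/2-\frac12\sqrt{E_n}\,\Im x$ on $\Gamma$. The bound then gains a factor $E_n^{-1/2}$. The growth of $V$ implies $E_n\ge C^{-1}(hn)^{6/5}-C$. So the sum of the squares over all $E_n>\bar E$ costs only a power of $1/h$, and
\begin{equation}\Big\|\psi-\sum_{E_n\le\bar E}c_n\psi_n\Big\|\le e^{-[J(\bar E)-o(1)]/h}.\label{tail}\end{equation}
These bounds use only the weaker condition $|f|\le\exp[o(1)(1+|x|^2)/h]$.

\emph{Lower bound.} Individual coefficients may be small, because the saddles interfere and $f$ may vanish at them. Nevertheless, \emph{every fixed interval in $(0,\bar E)$ contains, for small $h$, a level with}
\begin{equation}|c_n|\ge e^{-[J(E_n)+o(1)]/h}.\label{lower}\end{equation}

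The functions $\Re\Phi(x_j,E)$ are real analytic in $E$. So we may shrink the interval until the set ${\cal J}$ of dominant saddles (with their conjugates) is fixed and the other saddles are lower by a fixed amount. Let $[r_0-\Delta,r_0+\Delta]$ be the corresponding interval of $r$. Consider the vector $F(r)=\big(f(re^{i\theta_j})\big)_{j\in{\cal J}}$ and the function $G=\ln\|F\|$, which is subharmonic in the complex $r$ plane. We first find a point where $F$ varies slowly on the scale $\sqrt h$.

By (\ref{class}), $G\le o(h^{-1/2})$ on bounded sets. By normalization, $G\ge-1$ at some point with $|r|\le1$. The two-constants theorem then shows that $\max G\ge-o(h^{-1/2})$ on any fixed real interval. Let $r_1$ maximize $G(r)-\eta_1h^{-1/2}(r-r_0)^2$ on $[r_0-\Delta,r_0+\Delta]$. If $\eta_1\to0$ slowly enough, then $|r_1-r_0|\le\Delta/2$ and $G(r_1)\ge-o(h^{-1/2})$. The subharmonic function
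\[G(r)-G(r_1)-\eta_1h^{-1/2}\Re\big[(r-r_0)^2-(r_1-r_0)^2\big]\]
is at most $o(h^{-1/2})$ in the disc $|r-r_1|\le\Delta/2$, and it is nonpositive on the real diameter. In each half-disc the harmonic measure of the arc is at most $C|\Im r|$. Hence, throughout the disc,
\begin{equation}\|F(r)\|\le\|F(r_1)\|\exp\big[o(1)\,|r-r_1|/\sqrt h\,\big].\label{slow}\end{equation}
By Cauchy's estimates, $F(r)=F(r_1)+o(\|F(r_1)\|)$ for $r-r_1=O(\sqrt h)$.

Now take $\nu$ consecutive levels with $r(E_n)=r_1+O(h)$, and apply Laplace's method to (\ref{contour}). The bound (\ref{slow}) supplies the domination near the saddles, and the rest of the circle is exponentially smaller. The result is
\begin{equation}c_n=\sum_{j\in{\cal J}}K_j(E_n)\big[F_j(r_1)+o(\|F(r_1)\|)\big],\qquad K_j=-ix_j^{1/2}\Big(\frac{2\sqrt{\pi h}}{\nu ET}\Big)^{1/2}e^{\Phi(x_j,E)/h}.\label{saddle}\end{equation}
For the lower half-plane $K_j$ is defined by conjugation. For the real saddle $K_j>0$, and each semicircle supplies one half of its term. All $|K_j|$ with $j\in{\cal J}$ are equal, and
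\[K_j(E_{n+1})/K_j(E_n)=e^{-2\pi\tau_j/T}+o(1).\]
By (\ref{nodes}) the Vandermonde matrix of these ratios has full rank. So one of the $\nu$ coefficients is at least $|K_j|\,\|F(r_1)\|/C$ in modulus. This proves (\ref{lower}).

\section{Decay of a slightly deformed ground state}

Insert the coefficients $c_n$ into (\ref{law}). By (B), the functions $J+S_*$ and $J+S$ decrease. Therefore (\ref{gamow}), (\ref{upper}) and (\ref{tail}) give, for all $t\ge0$,
\begin{equation}\sqrt{P(t)}=\Big[\sum_{E_n\le\bar E}\rho_n(1-e^{-\gamma_nt})\Big]^{1/2}+O\big(e^{-[J(\bar E)-o(1)]/h}\big).\label{final}\end{equation}
Let $t=e^{2S(E)/h}$, and choose $\bar E>E$. The terms with $E_n\ge E$ are at most $\rho_n\le e^{-[2J(E)-o(1)]/h}$, because $J$ increases. The terms with $E_n<E$ are at most $\rho_n\gamma_nt$, which obeys the same bound, because $J+S$ decreases. There are $O(1/h)$ terms.

For the opposite inequality, take a level satisfying (\ref{lower}) in an arbitrarily short interval just above $E$. For this level $\gamma_nt\to\infty$ by (\ref{rate}), so its term is asymptotic to $\rho_n$. The remainder in (\ref{final}) is exponentially smaller. This proves (\ref{main}) for all packets (\ref{class}). The stated properties of $\kappa$ follow from (B), (\ref{small}), (\ref{J4}) and (\ref{third}).

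The same estimates show that the sum (\ref{sum}), cut off at $\bar E$, equals
\[\exp\big\{-2[J(\bar E)+S(\bar E)+o(1)]/h\big\}.\]
It is determined by the cutoff. At each moment the escape is dominated by the levels whose lifetimes are comparable with $t$.

Specifically, in the \emph{quartic} well
\begin{equation}P(t)=(\gamma_0t)^{1/2+o(1)},\qquad t=e^{sQ},\quad0<s<16/3.\label{quartic}\end{equation}
As $s\to0$ the exponent approaches that of $e^{-8Q/3}$, whereas $\gamma_0$ has the exponential order $e^{-16Q/3}$. In the \emph{cubic} well the range is $0<s<36/5$, and (\ref{J3}) gives
\[J(V_0)=\frac{4^{2/3}}{18}-\frac23p^{3/2}-\frac25p^{5/2},\qquad p=\frac{4^{1/3}-1}3.\]
Since $1/h=27Q/2$, the early loss has the exponential order $e^{-27J(V_0)Q}$, where $27J(V_0)\approx2.04$. This should be compared with $e^{-7.2Q}$ for $\gamma_0$.

For the cubic well we can also find the preexponential factor. Define now $E$ by $t=T(E)e^{2S(E)/h}$, and let it stay in a compact part of $(0,V_0)$. Suppose that $f'/f=o(h^{-1/2})$ in a fixed complex neighborhood of $-r$. Then (\ref{slow}) holds at every nearby radius, and (\ref{saddle}) has a single term:
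\[\rho_n=(1+o(1))\,|f(-r_n)|^2\,\frac{4\sqrt{\pi h}}{3r_n^2T}\,e^{-2J(E_n)/h},\qquad r_n=r(E_n).\]
Let $E_N$ be the first level above $E$, and put
\[\Lambda=e^{4\pi\tau_b/T},\qquad\mu=J'/\tau_b,\qquad\vartheta=T(E_N-E)/2\pi h.\]
For $n=N+l$ with fixed $l$ we have $\gamma_nt\sim\Lambda^{l+\vartheta}$ and $\rho_{n+1}/\rho_n\sim\Lambda^{-\mu}$. Since $0<\mu<1/3$, the terms of (\ref{final}) in a small fixed energy window are dominated by a geometric series in $|l|$. The terms outside the window are exponentially smaller. Thus
\begin{equation}P(t)=(1+o(1))\,|f(-r)|^2\,\frac{4\sqrt{\pi h}}{3r^2T}\,e^{-2J(E)/h}\sum_{l=-\infty}^\infty\frac{1-\exp(-\Lambda^{l+\vartheta})}{\Lambda^{\mu(l+\vartheta)}}.\label{cubic}\end{equation}
Locally this is the power $t^\mu$ with a modulation periodic in $\ln t$.

The packet enters (\ref{cubic}) only through $|f(-r)|^2$. Let $P_0$ be the value for the undeformed Gaussian, $f=1$, and introduce the time-dependent parameter
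\[\chi_t=2r^2/h=27r^2Q.\]
A \emph{squeezed} state is an eigenstate of $u\hat a+v\hat a^\dagger$ with eigenvalue $\alpha$, where $u=(1+|v|^2)^{1/2}$. For this state
\[f\propto\exp\Big[-\frac{vx^2}{(u-v)h}+\frac{\sqrt2\,\alpha x}{(u-v)\sqrt h}\Big].\]
If $\alpha\to0$ and $v=o(h^{1/2})$, the normalization constant tends to $1$ in modulus, and
\begin{equation}P_{sq}\sim P_0\exp\big(-2\sqrt{\chi_t}\,\Re\alpha-\chi_t\Re v\big).\label{sq}\end{equation}
The \emph{coherent} state corresponds to $v=0$. Formula (\ref{sq}) replaces the factors $I_0(2|\alpha|\sqrt\chi)$ and $I_0(\chi|v|)$ of \cite{DKM}. It depends on the phases: the escape is enhanced by a displacement \emph{away} from the barrier. For the \emph{even coherent} state with real $\alpha\to0$ we get $P_+\sim P_0\cosh^2(\alpha\sqrt{\chi_t})$.

The exponent (\ref{main}) holds, for every $\nu$, also for \emph{thermal} and \emph{shifted thermal} states with $n_{th}\to0$ and $\alpha_0\to0$. These are mixtures of coherent states with a weight proportional to $\exp(-|\alpha-\alpha_0|^2/n_{th})$. The upper bound applies uniformly to $|\alpha-\alpha_0|\le n_{th}^{1/4}h^{-1/2}$. The remaining weight $\exp(-n_{th}^{-1/2}/h)$ is negligible. The lower bound applies to the fixed fraction of the mixture with $|\alpha-\alpha_0|^2\le n_{th}$.

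Nor is the effect confined to packets with few quanta. \emph{For every $\nu$, $0<E<{\cal E}_\nu$ and $\epsilon>0$ there is $\delta_0>0$ such that all pure Gaussian states with $|\alpha|\le\delta_0\sqrt Q$ and $|v|\le\delta_0$ satisfy}
\[|h\ln P(e^{2S(E)/h})+2J(E)|\le\epsilon\]
\emph{for small $h$.} Indeed, $h\ln f$ is now a quadratic polynomial with coefficients $O(\delta_0)$. So all the upper bounds lose at most a factor $e^{C\delta_0/h}$. The dominant saddles are nondegenerate. They move by $O(\delta_0)$, and the contour can be moved with them. For odd $\nu$ the two semicircles may first be joined near $-r$, because $N_ny(x)$ and $-\overline{N_ny(\bar x)}$ differ there by the exponentially smaller function $\psi_n$. The numbers (\ref{nodes}) remain distinct. Hence the Vandermonde argument gives (\ref{lower}) up to a factor $e^{-C\delta_0/h}$, and the proof of (\ref{main}) can be repeated. In particular, a Gaussian of small finite amplitude and the Poissonian superposition of resonant states used in \cite{JKN} escape with different exponents.

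\section{Decay of slightly deformed excited states}

A fixed number of quanta only multiplies $f$ by a polynomial in $x/\sqrt h$. Condition (\ref{class}) is preserved, so the exponent (\ref{main}) is unchanged for every $\nu$. In the cubic well the factor $|f(-r)|^2$ in (\ref{cubic}) is found at once.

For the oscillator \emph{number state} $|m\rangle$ we have $f=H_m(x/\sqrt h)/\sqrt{2^mm!}$. At $x=-r$ only the leading term of the Hermite polynomial matters, so
\begin{equation}P_m\sim P_0\,\frac{\chi_t^m}{m!}.\label{poisson}\end{equation}
Thus a Poisson law survives, but it relates the escape probabilities, and its parameter is different. The constant $\chi=432Q$ of \cite{DKM} is replaced by $\chi_t=27(2E)^{2/3}Q$, which decreases with time as the upper levels empty.

For the \emph{photon-added coherent} and \emph{displaced number} states, the argument of $H_m$ is shifted by $O(\alpha)$ and $f$ acquires the coherent factor. For $\alpha\to0$ both families give
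\[P\sim P_m\exp\big(-2\sqrt{\chi_t}\,\Re\alpha\big).\]
For the \emph{odd coherent} state with real $\alpha\to0$, and for the \emph{odd squeezed} state proportional to $\exp(z\hat a^{\dagger2}/2)|1\rangle$ with $z=o(h^{1/2})$, we obtain
\[P_-\sim P_0\,\frac{\sinh^2(\alpha\sqrt{\chi_t})}{\alpha^2},\qquad P_z\sim P_0\,\chi_t\exp(\chi_t\Re z).\]
In all these examples $f'/f=o(h^{-1/2})$ near $-r$, as (\ref{cubic}) requires.

\section{Conclusion}

Two results have been established. The first is the bound (\ref{law}), which makes the weighted sum of partial rates rigorous for pure superpositions at all times. The second is the decay law (\ref{main}) of the slightly deformed oscillator packets. They escape exponentially faster than the harmonic populations predict, following a fractional power of $\gamma_0t$ that is the same for all of them. This power is exactly $1/2$ in the quartic well. In the cubic well the shape of the packet enters only through the value of its wave function at one real point behind the well.

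For $\nu\ge5$ the law has been proved only on the exponential time scales with $E<{\cal E}_\nu$, which adjoin the ground state lifetime. Earlier times for these $\nu$, noninteger $\nu$, and packets of large amplitude are not covered.

\end{document}
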